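# THE PRIMARY T-POINT OF THE SHIMIZU–MORIOKA MODEL IN CLOSED FORM, AND THE KNEADING VORTEX AROUND IT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The primary T-point, which organizes the kneading scans of the Shimizu–Morioka model, is located exactly: it is $(\alpha,\lambda)=(4/\sqrt{105},\,8/\sqrt{105})$, and its separatrix is an elementary function of time. We prove, without computer assistance, that this separatrix belongs to a nondegenerate heteroclinic cycle. This yields a homoclinic spiral with contraction ratio $e^{-2\pi/\sqrt{59}}$ per turn, a sharp power law for the kneading invariant, and infinitely many subsidiary T-points and Shilnikov loops accumulating at the center of the spiral.

## 1. Introduction

The bifurcation diagrams of systems with the Lorenz attractor are built around a few points of codimension two. The most conspicuous are the T-points, where an outgoing separatrix of the saddle coincides with an incoming separatrix of a saddle-focus and closes a heteroclinic cycle. Their unfolding was worked out by Bykov [1993] and by Glendinning and Sparrow [1986]. It contains a spiral of homoclinic loops of the saddle, loops of the saddle-foci, and further T-points. That theory assumes that the cycle exists and is nondegenerate, which is hard to verify in a given equation.

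Barrio, Shilnikov and Shilnikov [2012] made T-points visible by coloring the parameter plane according to the kneading invariant [Milnor & Thurston, 1988] of the separatrix. One of their examples is the model of Shimizu and Morioka [1980],

$$\dot x=y,\qquad \dot y=x-\lambda y-xz,\qquad \dot z=-\alpha z+x^2, \tag{1}$$

a normal form for several bifurcations of codimension three [Shilnikov *et al.*, 1993]. Its dominant vortex is centered at the primary T-point, found numerically near $(\alpha,\lambda)=(0.3903,\,0.7807)$; see [Shilnikov, 1993; Xing *et al.*, 2014], and [Kazakov *et al.*, 2025] for a recent study of the diagram.

Proofs have lagged behind the scans. For (1), a homoclinic butterfly with zero saddle value was established in [Tigan & Turaev, 2011], and a Lorenz attractor, with computer assistance, in [Capiński *et al.*, 2018]. Hénot and Takayasu [2026] validated by computer a transverse connection from a saddle-focus to the saddle at $(\alpha,\lambda)=(9/20,\,3/4)$. This is the structurally stable half of a T-point cycle. For the Lorenz equation, topological arguments give heteroclinic parameter values [Pinsky, 2023], but not their location or nondegeneracy. The closest precedent for our work is the Michelson system. There the explicit front of Kuramoto and Tsuzuki [1976] is part of a topologically transverse cycle [Ibáñez & Rodríguez, 2005; Barrientos *et al.*, 2011]. To our knowledge, neither the exact location nor the existence of the primary T-point of (1) has been established in the literature.

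In this paper we show that this point is

$$T_0=\left(\frac4{\sqrt{105}},\ \frac8{\sqrt{105}}\right)=(0.390360\ldots,\ 0.780720\ldots).$$

We prove that its cycle is nondegenerate, and we derive the laws that the kneading scan obeys around it, with explicit constants.

The paper is organized as follows. In Section 2 we find the separatrix and show that it splits generically. In Section 3 we close the heteroclinic cycle. In Section 4 we describe the kneading scan near $T_0$.

## 2. The primary T-point of the Shimizu–Morioka model

The model is symmetric under $(x,y,z)\mapsto(-x,-y,z)$. It has a saddle $O$ at the origin, with right and left separatrices $\Gamma_1$ and $\Gamma_2$, and two equilibria $O_{1,2}=(\pm\sqrt\alpha,0,1)$.

**Theorem 1.** *At $T_0$ the equilibria $O_{1,2}$ are saddle-foci with 2D unstable manifolds, and the following holds.*

*(i) The separatrix $\Gamma_1$ tends to $O_2$. It is given by*

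$$x=\sqrt{\alpha u}\,(6-7u),\qquad z=u(8-7u),\qquad u=\frac1{1+e^{-7\alpha t/2}} .$$

*(ii) The connection splits generically. That is, the displacement between $\Gamma_1$ and $W^s(O_2)$ on a 2D cross-section has an invertible derivative with respect to $(\alpha,\lambda)$.*

*(iii) Exactly one non-stationary orbit of $W^u(O_1)$ stays in $x>0$, and all others cross $x=0$. This orbit enters $O$ along the leading $z$-axis, and $W^u(O_1)$ and $W^s(O)$ intersect transversally along it.*

The mirror statements hold for $\Gamma_2$ and $W^u(O_2)$, so the connections form closed cycles.

To clear the radicals, divide $t$ by $\sqrt{105}$ and multiply $x,y,z$ by $105^{3/4}$, $105^{5/4}$, $105$. With $(a,\ell)=\sqrt{105}\,(\alpha,\lambda)$, the model becomes

$$\dot x=y,\qquad \dot y=(105-z)x-\ell y,\qquad \dot z=-az+x^2 . \tag{2}$$

We use this form from now on. The point $T_0$ is $(a,\ell)=(4,8)$, and there:

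- the saddle has exponents $7,-4,-15$, with eigenvectors $(1,7,0)$, $(0,0,1)$, $(1,-15,0)$;
- the equilibria $O_{1,2}=(\pm\sqrt{420},0,105)$ have characteristic polynomial $\nu^3+12\nu^2+32\nu+840=(\nu+14)(\nu^2-2\nu+60)$;
- their exponents are therefore $-14$ and $1\pm i\omega$, with $\omega=\sqrt{59}$.

### 2.1. The separatrix in closed form

The dominant balance at a complex singularity of (2) is $x\sim t^{-3/2}$, $z\sim t^{-2}$. This suggests trying

$$x=m^{3/2}C\sqrt u\,(1-cu),\qquad z=m^2(z_1u-z_2u^2),\qquad u=(1+e^{-2mt})^{-1}. \tag{3}$$

Write $a=mb$ and $\ell=m(k-4)$, and use $\frac d{dt}u^{j/2}=mj\,(u^{j/2}-u^{j/2+1})$. Comparing powers of $u$ in (2) gives seven equations in seven unknowns:

$$\begin{gathered}
m^2(k-3)=105,\quad z_1=k(1+2c),\quad z_2+cz_1=3+3c(k+4),\quad c(z_2-15)=0,\\
C^2=(2+b)z_1,\qquad 2cC^2=2z_1+(4+b)z_2,\qquad c^2C^2=4z_2 .
\end{gathered}\tag{4}$$

The first equation has been used to simplify the second.

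We solve (4) for $c\ne0,1$. The fourth equation gives $z_2=15$. The second and third then give $(c-1)(ck-6)=0$, so $c=6/k$ and $z_1=k+12$. The last two give $C^2=5k^2/3$ and $b=(6k-28)/5$. The fifth becomes

$$(7k-36)(k-18)=0 .$$

The root $k=36/7$ yields $c=7/6$, $m=7$ and $(a,\ell)=(4,8)$. The corresponding solution $\gamma(t)$ is

$$x=\sqrt{420u}\,(6-7u),\qquad y=21\sqrt{420u}\,(1-u)(2-7u),\qquad z=105u(8-7u), \tag{5}$$

with $\dot u=14u(1-u)$. As $u$ runs from $0$ to $1$, it leaves $O$ into $x>0$ and tends to $O_2$. This proves Theorem 1(i).

Every step of the elimination used a simple root. Hence **the Jacobian of (4) is nonsingular at this solution**.

### 2.2. Bi-parametric splitting of the connection

We now prove Theorem 1(ii). The idea is that a variation which preserves the connection must be polynomial in $u$, and so cannot leave the family (3).

Suppose that $(\delta a,\delta\ell)$ lies in the kernel of the derivative of the displacement. Near the equilibria, the two separatrices are convergent power series in $e^{\nu_ut}$ and $e^{\nu_st}$, analytic in the parameters. Here $\nu_u=7$ and $\nu_s=-14$ at $T_0$. Their variations in the direction $(\delta a,\delta\ell)$ are therefore

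$$w^u=A^u(e^{7t})+c_u\,t\dot\gamma,\qquad w^s=A^s(e^{-14t})+c_s\,t\dot\gamma,$$

with $A^u,A^s$ analytic at $0$. By symmetry, the $x$-component of $A^u$ is odd and its $z$-component is even. The kernel condition says that $w^u-w^s$ is a constant multiple of $\dot\gamma$.

Since $14t=\ln u-\ln(1-u)$, the secular terms can be removed at both ends at once. Put

$$\phi=\tfrac1{14}\big(c_u\ln u-c_s\ln(1-u)\big),\qquad g=\dot\phi=g_0+g_1u,$$

where $g_0=c_u$ and $g_1=c_s-c_u$. Let $X$ and $Z$ be the $x$- and $z$-components of $w^u-\phi\dot\gamma$. We have $c_ut-\phi=\frac{g_1}{14}\ln(1-u)$ and $c_st-\phi=\frac{g_1}{14}\ln u$. Thus $p=X/\sqrt u$ and $Z$ are holomorphic functions of $u$ near the whole segment $[0,1]$. The variational equations read

$$\begin{aligned}
\ddot X+8\dot X+(z-105)X+xZ&=-\delta\ell\,\dot x-2g\ddot x-(\dot g+8g)\dot x,\\
\dot Z+4Z-2xX&=-\delta a\,z-g\dot z .
\end{aligned}\tag{6}$$

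In the variable $u$, this is a linear system for $(p,\dot X/\sqrt u,Z)$ with rational coefficients. Its only finite singular points are $0$ and $1$, so $p$ and $Z$ are entire. For the triple $(X/u^{3/2},\dot X/u^{5/2},Z/u^2)$, the matrix of the system is $O(1/u)$ at infinity and the forcing is rational. Solutions therefore grow at most polynomially, and **$p$ and $Z$ are polynomials**.

Next we bound their degrees. As $u\to\infty$, the operator $d/dt$ acts on leading terms as $-14u^2d/du$, and

$$\dot x\sim-21ux,\qquad \ddot x\sim735u^2x,\qquad z\sim-735u^2,\qquad x^2\sim\dot z\sim-28uz .$$

Let $n\ge1$ satisfy $\deg p\le n+1$ and $\deg Z\le n+2$. Write $X=(X_nu^n+\dots)x$ and $Z=(Z_nu^n+\dots)z$. The leading terms of (6) give

$$n(n+4)X_n-\tfrac{15}4Z_n=-9G,\qquad -4X_n+(n+2)Z_n=-2G, \tag{7}$$

where $G=g_1$ for $n=1$ and $G=0$ for $n\ge2$. The determinant of (7) is $(n-1)(n^2+7n+15)$. So $X_n=Z_n=0$ for $n\ge2$, and we may descend to $n=1$.

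For $n=1$, adding $5/4$ of the second equation to the first gives $g_1=0$. Then $(X_1,Z_1)$ is proportional to $(3,4)$, and we remove it by subtracting a multiple of $(\dot x,\dot z)$. Now $\deg p\le1$ and $\deg Z\le2$. The second equation of (6) at $u=0$ gives $Z(0)=0$.

Since $\phi=g_0t$, the pair $(X+\phi\dot x,\ Z+\phi\dot z)$ is a first variation of (3), with $\delta m=7g_0$ and suitable $\delta C,\delta c,\delta z_1,\delta z_2$. It solves the variational equations of (2), so these increments, together with $\delta b$ and $\delta k$, solve the linearization of (4). That linearization is nonsingular. Hence $\delta a=\delta\ell=0$, which proves Theorem 1(ii). ∎

## 3. The return connection

Throughout this section $(a,\ell)=(4,8)$. The main difficulty is that $W^u(O_1)$ could be trapped in $x>0$, for example by a periodic orbit. We exclude large oscillations by a barrier and the remaining ones by a Lyapunov function.

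In the region $x>0$, $z>0$, introduce

$$v=\frac yx,\qquad \rho=\frac{x^2}z,\qquad r=\rho-4,\qquad d=v-\frac r2,\qquad Q=z-R(v),$$

where $R(v)=105-8v-v^2=(7-v)(15+v)$. System (2) gives

$$\dot v=-Q,\qquad \dot z=zr,\qquad \dot\rho=2\rho d,\qquad \dot Q=zr-2(v+4)Q,\qquad \dot d=-Q-\rho d. \tag{8}$$

The saddle-focus $O_1$ is the point $v=0$, $\rho=4$, $z=105$.

On an orbit leaving $O_1$ we have $z>0$, and $v<7$ as long as $x>0$. Such an orbit therefore cannot blow up while in $x>0$. Call a non-stationary orbit of $W^u(O_1)$ *one-sided* if it stays in $x>0$ for all time.

On a one-sided orbit $v\ge-15$. Otherwise $\dot v<R(v)$ would drive $v$ to $-\infty$ in finite time, and $x$ would vanish. Integrating $\dot v=R-z$ gives $\int_t^{t+1}z\le121+22$. Since $\dot z\ge-4z$, it follows that **$z$ is bounded on a one-sided orbit**.

### 3.1. Large oscillations

**Lemma 1.** *If $\rho$ exceeds $48/5$ somewhere on a one-sided orbit, then the orbit tends to $O$.*

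*Proof.* Put $w=v+4$ and $w_0=34/5$, so that $R=121-w^2$. Since $z$ is bounded, $\rho$ cannot stay above $48/5$. It therefore has a local maximum with $r>28/5$. At this maximum $d=0$, $Q\ge0$ and $w>w_0$.

By (8), $Q>0$ and $d<0$ from then on, as long as $r>0$. The inequality $d<0$ means $r>2v$, so $r>28/5$ as long as $w\ge w_0$. Again this cannot last forever. Hence $w$ descends to $w_0$, and arrives there with $Q>0$ and $r>28/5$.

Define continuous barriers by

$$\begin{aligned}
Q_*&=44\sqrt{1-w^2/w_0^2},& r_*&=\tfrac{14}{17}w&&(0\le w\le w_0),\\
Q_*&=\tfrac4{11}(121-w^2),& r_*&=\max\{\tfrac8{11}w,\,-4\}&&(-11\le w\le0).
\end{aligned}$$

We claim that, with primes denoting $d/dw$,

$$(121-w^2+Q_*)r_*-2wQ_*+Q_*Q_*'\ge0, \tag{9}$$

$$r_*'Q_*\ge(4+r_*)(8+r_*-2w). \tag{10}$$

*The range $0<w<w_0$.* Let $h=(44/w_0)^2<42$. Then $w^2=w_0^2-Q_*^2/h$, and the left side of (9), divided by $w$, equals

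$$\tfrac{14}{17}\Big(74.76+\frac{Q_*^2}h\Big)-\tfrac{20}{17}Q_*-h\ >\ \frac{(Q_*-30)^2}{51}+1 .$$

With $\theta=w/w_0$, inequality (10) reads $\frac{616}{17}\sqrt{1-\theta^2}\ge32(1+1.4\theta)(1-\theta)$. It holds because $(616/17)^2>\frac54\cdot32^2$ and

$$(1+1.4\theta)^2(1-\theta)\le1+1.8\theta-0.84\theta^2<\tfrac54(1+\theta).$$

*The range $-11\le w<0$.* The left side of (9) equals $\frac{15}{11}(121-w^2)(r_*-\frac8{11}w)\ge0$. Where $r_*>-4$, the left side of (10) exceeds the right by $32(5w^2/242-w/44)\ge0$. Where $r_*=-4$, both sides vanish. The claim is proved.

Along the orbit,

$$\tfrac d{dt}(Q-Q_*)=zr-2wQ+Q_*'Q,\qquad \tfrac d{dt}(r-r_*)=\rho(2w-8-r)+r_*'Q .$$

Both differences are positive just after $w$ passes $w_0$. While both are nonnegative, (9) and (10) show that each of them obeys an inequality $\dot D\ge-C(t)D$ with locally bounded $C$. So neither can vanish.

Thus $\dot w<-Q_*(w)$ for all later times, and $v\to-15$. Consequently $x$, $y$ and $z$ tend to zero. ∎

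### 3.2. Small and moderate oscillations

**Lemma 2.** *If $\rho\le48/5$ all along a one-sided orbit, then the orbit tends to $O$.*

*Proof.* The orbit is bounded, since $x^2\le48z/5$ and $|v|\le15$.

*Step 1: $v<6$.* Suppose not. Since $x$ is bounded, $v$ has a local maximum with $v\ge6$. There $z=R(v)\le21$, and $\ddot v=-zr\le0$ gives $\rho\ge4$. As long as $v\ge4$ we have $\dot\rho\ge\rho(12-\rho)$, which carries $\rho$ past $48/5$ within time $\frac1{12}\ln8$. During that time $z\le21\cdot8^{7/15}<57=R(4)$, so $v$ cannot descend to $4$. This contradicts the hypothesis.

*Step 2: a Lyapunov function.* Write $f\simeq g$ if $f-g$ is the time derivative of a $C^1$ function on $\{x>0,\ z>0\}$. For every continuous $\psi$, the expressions

$$\psi(\rho)\,d,\qquad \psi(v)\,Q,\qquad v,\qquad vx^2$$

are all $\simeq0$. Direct differentiation gives

$$\begin{aligned}
\tfrac d{dt}\big[\rho(v^2+z-105)-420\ln z\big]&=105r^2-\rho(\rho+12)v^2,\\
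\tfrac d{dt}\big[rv+z-105\ln z\big]&=(\rho+4)v^2-(\rho+8)rv .
\end{aligned}$$

Substitute $v=d+r/2$ and discard the terms linear in $d$. This gives

$$0\simeq\big(105-\tfrac14\rho(\rho+12)\big)r^2-\rho(\rho+12)d^2, \tag{11}$$

$$0\simeq(\rho+4)d^2-\tfrac14(\rho+12)r^2 . \tag{12}$$

Differentiating $vQ$ and $rv$ gives

$$Q^2\simeq vzr=vx^2-4vz\simeq-4vR\simeq4v^2(8+v),\qquad Qr\simeq2\rho d^2 .$$

Hence the square $S=(7r-4v-Q)^2$ satisfies

$$S\simeq(5r-4d)^2-28\rho d^2+4v^2(8+v)\simeq(24-22\rho+4d)\,d^2+(31+\tfrac12\rho)\,r^2 . \tag{13}$$

Add (11), three times (12), and the difference between the outer sides of (13). The result is

$$0\simeq S+\big[r(11-\rho)+4(6-v)\big]d^2+B(\rho)\,r^2,\qquad B=65-\tfrac{17}4\rho-\tfrac14\rho^2 .$$

To handle the case $r<0$, set $\delta=\frac18\max\{-r,0\}(11-\rho)$. Since $6-v=8-\rho/2-d$,

$$4(6-v)(d+\delta)^2\simeq\big[4(6-v)-8\delta\big]d^2+2(16-\rho)\delta^2 .$$

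Therefore there is a $C^1$ function $V$ on $\{x>0,\ z>0\}$ with

$$\dot V=S+\max\{r,0\}(11-\rho)d^2+4(6-v)(d+\delta)^2+\big[Br^2-2(16-\rho)\delta^2\big]. \tag{14}$$

For $v\le6$ and $\rho\le48/5$, the first three terms are nonnegative. The last bracket is positive whenever $r\ne0$:

- For $4<\rho\le48/5$ we have $\delta=0$ and $B\ge B(48/5)=1.16$.
- For $0\le\rho<4$ the bracket is $r^2$ times $B-\frac1{32}(11-\rho)^2(16-\rho)$. This function is concave on $[0,4]$, and its end values are $4.5$ and $25.625$.

An orbit segment with $r\equiv0$ has $d=v=0$ and $z=105$. So, in this region, $V$ increases strictly along every orbit other than $O_1$.

*Step 3: the limit set.* Suppose that the $\omega$-limit set of our orbit contains a point with $x>0$. Then $z>0$ at this point, and $V$ is constant on an orbit segment through it. The point must be $O_1$. But then $V$ has the same limit at $t=\pm\infty$ along our orbit, which is impossible. The limit set is thus a compact invariant subset of the $z$-axis, that is, $\{O\}$. ∎

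### 3.3. Existence, transversality and uniqueness

In the variables $(\ln x,v,z)$ the model is a monotone cyclic feedback system in the sense of Mallet-Paret and Smith [1990]. Deducing transversality from such a structure is a known device [Fusco & Oliva, 1990]. Only an elementary version is needed here.

Take two solutions in $x>0$, or a solution and a variation along it. The differences $(h_1,h_2,h_3)=(\delta\ln x,-\delta v,-\delta z)$ satisfy

$$\dot h_1=-h_2,\qquad \dot h_2=-(8+v+\tilde v)h_2-h_3,\qquad \dot h_3=-4h_3-\chi h_1,$$

where $\chi(t)>0$ and $v,\tilde v$ refer to the two solutions. The octant $\mathcal K=\{h_1,h_2,h_3\ge0\}$ is invariant in backward time. For a nonzero solution in $\mathcal K$, the component $h_1$ becomes positive and is nondecreasing in backward time. Such a solution cannot tend to zero as $t\to-\infty$.

Let $W^+$ be the set of points of $W^u(O_1)$ whose past lies in $x>0$. We have just shown that **no nonzero chord or tangent vector of $W^+$ lies in $\pm\mathcal K$**. The $z$-direction does lie in $\pm\mathcal K$. So the projection $\pi(x,y,z)=(x,y)$ is an injective immersion on $W^+$.

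*Existence.* Take a small circle on $W^u(O_1)$ around $O_1$. Its projection winds once around $\pi(O_1)$. Suppose that every orbit starting on it reaches $x=0$. The crossings are transverse, because the $z$-axis is invariant, so the first crossing time is continuous. The flow then deforms the projected circle into the line $x=0$ without meeting $\pi(O_1)$. This is impossible.

Hence a one-sided orbit exists. By Lemmas 1 and 2, every one-sided orbit tends to $O$. It does so along the leading direction, since $z(t)\ge z(0)e^{-4t}$ for $t\ge0$.

*Transversality.* Along a one-sided orbit, solve the variational equations backward from $h(T)=(1,0,0)$. Normalize at $t=0$ and let $T\to\infty$ along a subsequence. The limit is a nonzero solution lying in $\mathcal K$ for all $t$.

Its component $h_1$ is nonincreasing, so $\delta x=xh_1\to0$ as $t\to+\infty$. A variation not tangent to $W^s(O)$ would grow along $(1,7,0)$. This solution is therefore tangent to $W^s(O)$. It is not tangent to $W^+$, so the two surfaces intersect transversally. In particular, there are at most countably many one-sided orbits.

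*Uniqueness.* The projections of two one-sided orbits, together with $\pi(O_1)$ and $\pi(O)$, would form a Jordan curve. Its interior lies in $x>0$ and meets $\pi(W^+)$ in a nonempty open set. By injectivity of $\pi$, orbits starting over this set never leave the interior. They would all be one-sided, contradicting countability.

This completes the proof of Theorem 1. ∎

## 4. Kneading scan near the T-point

We use the turning-point rule of [Barrio *et al.*, 2012]. Let $\kappa_0,\kappa_1,\dots$ be the signs of $x$ at the successive local maxima of $|x|$ on $\Gamma_1$. If there are finitely many such turning points, complete the sequence with the sign of $\lim x(t)$, which is $0$ for a homoclinic loop. The kneading invariant is

$$P(q)=\sum_{n\ge0}\kappa_nq^n,\qquad 0<q<1 .$$

By (5), the sequence at $T_0$ is $\{+1,(-1)^\infty\}$, the code of the primary T-point. It gives the smallest possible value, $P_{\min}=1-q/(1-q)$.

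**Theorem 2.** *Near $T_0$ there is a real-analytic coordinate $\mu\in\mathbb C$ on the parameter plane, with $\mu(T_0)=0$, such that the following holds for small $\mu$.*

*(i) The parameters for which $\Gamma_1$ is a homoclinic loop with exactly one sign change of $x$ form a single smooth spiral,*

$$\mu=e^{-(1+i\sqrt{59})\tau}\big(1+O(\tau e^{-\tau})\big),\qquad \tau\to+\infty .$$

*Its contraction per turn tends to $e^{-2\pi/\sqrt{59}}\approx0.441$.*

*(ii) For every $\mu\ne0$, the initial entry $+1$ is followed by a block of exactly $n$ entries $-1$, where*

$$n=\frac{7\sqrt{59}}{15\pi}\ln\frac1{|\mu|}+O(1).$$

*Hence, for each $q$, there is $C>0$ such that*

$$C^{-1}|\mu|^\beta\le P(q)-P_{\min}\le C|\mu|^\beta,\qquad \beta=\frac{7\sqrt{59}}{15\pi}\ln\frac1q .$$

*(iii) Two sequences of T-points converge to $T_0$. Their codes have the forms $\{+1,(-1)^n,(+1)^\infty\}$ and $\{+1,(-1)^n,+1,(-1)^\infty\}$. In each sequence $\mu_{j+1}/\mu_j\to e^{-2\pi/\sqrt{59}}$.*

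*(iv) Parameters with homoclinic loops of the saddle-foci accumulate at $T_0$.*

The geometry behind (i), (iii) and (iv) is that of [Bykov, 1993; Glendinning & Sparrow, 1986]. Theorem 1 is what makes it apply to the model. We give the derivations in full, since (ii) relies on the same estimates.

### 4.1. The homoclinic spiral

Let $-\sigma$ and $\Lambda,\bar\Lambda$ be the exponents of $O_2$. They depend analytically on the parameters, and at $T_0$ we have $\sigma=14$ and $\Lambda=1+i\omega$. Near $O_2$ we use the standard coordinates $(s,\zeta)\in\mathbb R\times\mathbb C$ (compare [Shilnikov *et al.*, 1998, 2001]), in which

$$\dot s=s\big(-\sigma+O(|s|+|\zeta|)\big),\qquad \dot\zeta=\Lambda\zeta+O(|s||\zeta|^2). \tag{15}$$

To obtain them, straighten the invariant manifolds and linearize the flow on the unstable one. Then make the linear part along the stable one constant by a change $\zeta\mapsto G(s)\zeta$. None of these steps meets a resonance, so they are analytic, also in the parameters. After rescaling, the nonlinear terms are as small as we wish in the box $|s|,|\zeta|\le1$, and $\Gamma_1$ enters the box through $s=1$.

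Define $\mu=e^{-\tau+i\varphi}$ as the value of $\zeta$ at this entry point. By Theorem 1(ii), $\mu$ is a local coordinate on the parameter plane.

In the box, $\int(s+|\zeta|)\,dt=O(1)$. Measuring time from the entry, we get from (15)

$$\ln s=-\sigma t+O(1),\qquad \ln\zeta=\ln\mu+\Lambda t+O(|\mu|). \tag{16}$$

Since $\sigma$ and $\Lambda$ differ from their values at $T_0$ by $O(\mu)$, the separatrix leaves through $|\zeta|=1$ at time $\tau+O(\tau e^{-\tau})$. At the exit,

$$s=O(e^{-13\tau}),\qquad \arg\zeta=\varphi+\omega\tau+O(\tau e^{-\tau}). \tag{17}$$

These error bounds also hold for the first derivatives in $(\tau,\varphi)$. Indeed, in the variables $(\ln s,\ln\zeta)$, the nonlinear terms of the two equations and their derivatives are $O(s+|\zeta|)$ and $O(s|\zeta|)$, respectively. The dependence on parameters contributes $O(e^{-\tau})$ per unit time. Gronwall's inequality bounds the variations, and one integration gives the claim.

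By Theorem 1(iii), $W^s(O)$ meets the exit cylinder near the return orbit in an analytic curve $\arg\zeta=\Theta(s,\mu)$. Rotate $\zeta$ so that $\Theta(0,0)=0$, and put $\eta=\arg\zeta-\Theta(s,\mu)$. For the separatrix,

$$\eta=\varphi+\omega\tau+O(\tau e^{-\tau})\pmod{2\pi}, \tag{18}$$

in the $C^1$ sense. For small $\mu$ there are three cases.

- If $\eta=0$, the separatrix returns to $O$ within $x<0$. It cannot cross the invariant $z$-axis, which divides $W^s_{\rm loc}(O)$ into halves with $x>0$ and $x<0$.
- If $\eta$ is small and nonzero, it passes near $O$ and leaves along $\Gamma_1$ or $\Gamma_2$. Either way, $x$ changes sign a second time.
- If $\eta$ is bounded away from zero, it crosses $x=0$ within a bounded time, by Theorem 1(iii) and compactness.

Before the box, $x$ changes sign exactly once, by (5). So the loops in Theorem 2(i) are exactly the solutions of $\eta=0$. The implicit function theorem applied to (18) gives the spiral. ∎

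### 4.2. The power law for the kneading invariant

Before entering the box, $\Gamma_1$ has exactly one turning point, and $x>0$ there. This follows from (5) and the simplicity of the zero of $y$.

We will use the following fact. Where the orbit is bounded and $x$ stays away from zero, $y$ solves a third-order linear equation with bounded coefficients. This equation results from eliminating $\dot z$ between

$$\ddot y=(105-z)y-\ell\dot y-x\dot z,\qquad \ddot z=2xy-a\dot z .$$

A nontrivial solution has at most two zeros on any sufficiently short interval. Hence $y$ has boundedly many zeros on time intervals of bounded length.

In the box, $y=c_1s+\mathrm{Re}(c_2\zeta)$ up to small quadratic terms. Here $c_1,c_2\ne0$, because every eigenvector at $O_2$ has a nonzero $y$-component. By (16), the ratio $|\zeta|/s$ is comparable to $e^{15t-\tau}$. For a sufficiently large constant $L$, the passage splits into three stages.

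- For $t\le\tau/15-L$, the term $c_1s$ dominates, and there are no turning points.
- For $|t-\tau/15|\le L$, there are boundedly many turning points, by the fact above.
- For $t\ge\tau/15+L$, the pair $(y,\dot y)$ is close to $(\mathrm{Re}\,c_2\zeta,\ \mathrm{Re}\,c_2\Lambda\zeta)$, relative to $|\zeta|$. The zeros of $y$ are simple, and there is one turning point per revolution of $\zeta$.

The box therefore contributes $\frac\omega{2\pi}\cdot\frac{14}{15}\tau+O(1)$ entries $-1$.

After the box, the orbit either tends to $O$ or reaches $x=0$. Until then, it spends a bounded time outside a small neighborhood of $O$, by the three cases of Section 4.1. Inside that neighborhood there are no turning points, since a local maximum of $|x|$ requires $z\ge105$. At the crossing of $x=0$ we have $y\ne0$. So only boundedly many further entries $-1$ occur, and the next entry is $0$ or $+1$.

This proves the formula for $n$. The power law follows from

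$$q^{n+1}\le P(q)-P_{\min}\le\frac{2q^{n+1}}{1-q}. \qquad ∎$$

For example, $\beta\approx0.791$ at $q=1/2$. The factor $14/15$ reflects the turning-point rule: during the first fifteenth of the passage, the separatrix revolves around $W^s(O_2)$ without producing extrema of $x$.

### 4.3. Subsidiary T-points and Shilnikov loops

Consider an orbit leaving the box at a point $(\eta,s)$ with small $\eta\ne0$. Depending on the sign of $\eta$, it passes $O$ and then follows $\Gamma_1$ to the box at $O_2$, or $\Gamma_2$ to the symmetric box at $O_1$. Fix one sign, and write the entry coordinate in that box as $\mu+\Delta(\eta,s,\mu)$. Setting $\Delta=0$ at $\eta=0$ makes $\Delta$ continuous. We claim that, for some unit vector $E\in\mathbb C$,

$$\Delta\ne0\ \text{ for }\eta\ne0,\qquad \Delta/|\Delta|\to E\ \text{ as }(\eta,s,\mu)\to0 . \tag{19}$$

To see this, straighten the invariant manifolds of $O$. The stable coordinates $\mathbf p=(p_1,p_2)$ then obey $\dot{\mathbf p}=M\mathbf p$, where the variable matrix $M$ is close to $\mathrm{diag}(-4,-15)$. The return orbit enters along the leading direction. We may therefore start with $|p_2|<p_1$, and this cone is preserved.

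The ratio $p_2/p_1$ satisfies a Riccati equation which is uniformly contracting on $[-1,1]$. As $(\eta,s,\mu)\to0$, the passage time tends to infinity, and its final stretch of any fixed length converges to the separatrix. So the ratio at the exit has a limit. The transition from there to the box is a diffeomorphism sending $\mathbf p=0$ to $\mu$. This proves (19).

*Proof of Theorem 2(iii).* We seek zeros of $\mu+\Delta$ for the separatrix itself. By (18), we may use $(\tau,\eta)$ as parameters, with

$$\mu=e^{-\tau+i(\eta-\omega\tau)}(1+o(1)).$$

Choose $\tau_j=\tau_*+2\pi j/\omega$ so that $e^{-i\omega\tau_j}=-E$. Fix a small $\epsilon>0$. By (19), there is $\eta_1<\omega\epsilon/4$ such that $|\arg(\Delta/E)|<\omega\epsilon/4$ whenever $0<|\eta|\le\eta_1$ and $\tau$ is large.

Consider the rectangle $|\tau-\tau_j|\le\epsilon$, $0\le|\eta|\le\eta_1$, with $\eta$ of the chosen sign. For large $j$, the homotopy

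$$\mu+(1-\vartheta)\Delta+\vartheta|\Delta|E,\qquad 0\le\vartheta\le1,$$

has no zeros on its boundary:

- on the side $\eta=0$, it equals $\mu\ne0$;
- on the side $|\eta|=\eta_1$, the size of $\Delta$ is bounded below while $\mu\to0$;
- on the sides $\tau=\tau_j\pm\epsilon$, we have $|\arg(-\mu/E)|>\omega\epsilon/2$.

At $\vartheta=1$, divide by $E$ to obtain $\mu/E+|\Delta|$. Its real part has opposite signs on the first two sides, and its imaginary part has opposite signs on the last two. The degree is $\pm1$, so $\mu+\Delta$ has a zero in the rectangle.

At this zero the separatrix lies in the stable manifold of a saddle-focus. The transverse return connection persists, so this is a T-point. Since $\epsilon$ is arbitrary, the zeros can be chosen with $\mu_j=-Ee^{-\tau_j}(1+o(1))$. The two signs of $\eta$ give the two codes. ∎

*Proof of Theorem 2(iv).* The orbits of $W^u(O_2)$ leave the box with $s=0$. Take $\eta$ small, with the sign that leads along $\Gamma_1$. The continuous map $\mu\mapsto-\Delta(\eta,0,\mu)$ sends a small closed disk into itself, so it has a fixed point $\mu(\eta)$ by Brouwer's theorem. At this parameter value the orbit re-enters the box with $\zeta=0$, and is homoclinic to $O_2$. By (19) and continuity, $\mu(\eta)\ne0$ and $\mu(\eta)\to0$ as $\eta\to0$. ∎

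For these loops, the complex exponents are closer to the imaginary axis than the real one, since $\mathrm{Re}\,\Lambda\approx1$ and $\sigma\approx14$. Under this condition, Shilnikov's theorem [1965] gives countably many saddle periodic orbits in every neighborhood of the loop.

## 5. Conclusions

The main organizing center in the kneading scans of the Shimizu–Morioka model is now known exactly. It lies at $(4/\sqrt{105},\,8/\sqrt{105})$, its separatrix is elementary, and its heteroclinic cycle is nondegenerate. The ratio $e^{-2\pi/\sqrt{59}}$ and the exponent $\beta$ are exact values against which symbolic scans and continuation methods can be tested.

Generic splitting and transversality are open conditions. By the implicit function theorem, a nondegenerate T-point persists in every symmetric two-parameter family that is sufficiently $C^2$-close to (1) near the cycle. This includes the model with a small cubic term $x^3$ added to the second equation. It also includes local bifurcations whose rescaled normal form tends to (1) [Shilnikov *et al.*, 1993].

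The results are local in the parameter plane. We have not shown that $T_0$ is the only point with the code $\{+1,(-1)^\infty\}$ in the whole quadrant. Nor have we treated the separating saddles, or the Lorenz and laser models scanned in [Barrio *et al.*, 2012].
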